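\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand\cO{\mathcal O}
\newcommand\cE{\mathcal E}
\newcommand\cG{\mathcal G}
\newcommand\cN{\mathcal N}
\newcommand\cR{\mathcal R}
\newcommand\hh{\hat h}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hilb}{Hilb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[A cohomological criterion for abundance]{A cohomological
  criterion for the abundance of nef line bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle
\tableofcontents

\section{Introduction}

In \cite{BCE02}, Bauer, Campana, Eckl, Kebekus, Peternell, Rams,
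Szemberg and Wotzlaw attached to every nef line bundle $L$ on a normal
projective variety $X$ a reduction map. The dimension $n(L)$ of its
image satisfies $\kappa(L)\le\nu(L)\le n(L)$. A basic problem is to
recognise the \emph{abundant} line bundles, for which the three numbers
agree. For adjoint bundles in characteristic zero this is the subject
of the abundance conjectures, proofs of which were announced in
\cite{Op26a, Op26b}. An arbitrary nef line bundle need not be abundant,
as Mumford's example \cite{Ha70} shows.

We show here that abundance can always be read off from the negative
powers of $L$. On a complex projective manifold the Kawamata--Viehweg
theorem says that $H^i(X,L^{-m})=0$ for $i<\nu=\nu(L)$ and $m>0$. We
prove that the next group has the size of the space of sections:
$$
h^{\nu}(X,L^{-m}) = h^0(X,L^m)+o(m^{\nu}).
$$
This holds in every dimension and every characteristic, with no
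hypothesis on $K_X$ and no metric on $L$. As a consequence we obtain a
numerical criterion for abundance when $\nu=\dim X-2$, which applies to
canonical and anticanonical bundles in any characteristic. The proof is
algebraic and does not use the minimal model program. We end with
examples which show the limits of the statement.

The closest earlier result known to us is due to X.~Du \cite{Du26}. For
smooth $X$ in positive characteristic with $\nu(L)=1<n(L)$, Du proves
the sharper bound $h^1(X,L^{-m})=O(\log m)$ by means of rank two
extension bundles and thickened divisors. Our method is different and
works for all $\nu$. It reaches only the cohomology in degree $\nu$; we
have not been able to settle the degrees between $\nu(L)$ and $n(L)$,
see Question~\ref{q:higher}.

\section{A cohomological criterion for abundance}

This section is devoted to the following theorem. We write $\omega_X$
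for the dualizing sheaf $\cO_X(K_X)$.

\begin{theorem}\label{thm:main}
  Let $X$ be a normal projective variety of dimension $n$ over an
  algebraically closed field $k$. Let $L$ be a nef line bundle on $X$
  of numerical dimension $\nu$. Then, for $m\to\infty$,
  $$
  h^{n-\nu}(X,\omega_X\otimes L^m)=h^0(X,L^m)+o(m^\nu).
  $$
  In particular, $L$ is abundant if and only if
  $$
  \limsup_{m\to\infty}\ m^{-\nu}\,h^{n-\nu}(X,\omega_X\otimes L^m)>0.
  $$
\end{theorem}

If $X$ is Cohen--Macaulay, then
$h^{n-\nu}(X,\omega_X\otimes L^m)=h^\nu(X,L^{-m})$ by Serre duality.
The statement is unchanged by extension of $k$, so we assume from now on
that $k$ is uncountable. Varieties are integral. Pull-backs of a line
bundle are denoted by the same letter, and we use additive notation for
divisor classes. We recall the notions involved.

\begin{definition}
  Let $H$ be ample. The numerical dimension $\nu(L)$ is the largest
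  $i$ with $L^i\cdot H^{n-i}>0$. The Kodaira dimension $\kappa(L)$ is
  the largest dimension of the image of $X$ under a linear system
  $|L^m|$, $m>0$, and is $-\infty$ if all these systems are empty. We
  call $L$ abundant if $\kappa(L)=\nu(L)$.
\end{definition}

\begin{definition}
  A reduction map for $L$ is a proper surjective morphism $f:U\to V$,
  defined on a dense open set $U\subset X$, such that
  \begin{enumerate}
  \item $L$ is numerically trivial on the very general fiber, and
  \item every irreducible curve $C$ through a very general point of $X$
    with $L\cdot C=0$ lies in a fiber.
  \end{enumerate}
  The nef dimension of $L$ is $n(L)=\dim V$.
\end{definition}

Reduction maps exist by \cite[Theorem~2.1]{BCE02}; for positive
characteristic see \cite[Theorem~2.9]{CTX15}. One has $\nu(L)\le n(L)$
by \cite[Proposition~2.8]{BCE02}, whose proof is valid in any
characteristic. We treat the cases $n(L)>\nu$ and $n(L)=\nu$ in turn.
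Throughout we put
$$
d:=n-\nu .
$$

\subsection{Line bundles with $n(L)>\nu(L)$}

\subsubsection{A vanishing theorem}

The main step towards Theorem~\ref{thm:main} is the following result.

\begin{theorem}\label{thm:vanishing}
  Assume that $n(L)>\nu$. Let $D$ be a Weil divisor on $X$ with
  $D\cdot L^\nu\cdot H^{d-1}\ge 0$ for some ample $H$. Then
  $$
  h^d\bigl(X,\cO_X(K_X+D)\otimes L^m\bigr)=o(m^\nu).
  $$
\end{theorem}

In the proof we cut down to $d=1$ and compare $r$ copies of
$\cO_X(K_X+D)$ with their quotient by a single relation. The relation
is chosen so that the cohomology of the quotient is negligible. The
contribution of the relation itself will not depend on $r$, and we let
$r$ tend to infinity.

We use two theorems of Fujita which hold in every characteristic, see
\cite{Fj83} and \cite[1.4.35, 1.4.36, 1.4.40]{La04}. Let $\cG$ be a
coherent sheaf on a projective scheme and $H$ an ample line bundle.
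\emph{Fujita vanishing} says that there is a $b_0$ with
$H^i(\cG\otimes H^b\otimes N)=0$ for all $i>0$, all $b\ge b_0$ and all
nef line bundles $N$. The second theorem is the estimate
\begin{equation}\label{eq:fujita}
  h^i(\cG\otimes L^m)=O(m^{\dim\Supp\cG-i})
\end{equation}
for nef $L$. It shows that for every coherent sheaf $\cG$ on $X$ the
number
$$
\hh(\cG):=\limsup_{m\to\infty}\ m^{-\nu}\,h^d(X,\cG\otimes L^m)
$$
is finite. Clearly $\hh(\cG^{\oplus r})=r\,\hh(\cG)$, and
$\hh(\cG\otimes L^t)=\hh(\cG)$ for every integer $t$.

\begin{lemma}\label{lem:hhat}
  The function $\hh$ has the following properties.
  \begin{enumerate}
  \item If $\cG$ is a torsion sheaf, then $\hh(\cG)=0$.
  \item If $\cG'\subset\cG$, then $\hh(\cG)\le\hh(\cG')+\hh(\cG/\cG')$.
  \item If $\cG'\to\cG$ is generically surjective, then
    $\hh(\cG)\le\hh(\cG')$.
  \item If $\cG'\to\cG$ is an isomorphism outside a closed set of
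    codimension at least two, then $\hh(\cG)=\hh(\cG')$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Assertion (1) follows from \eqref{eq:fujita}, and (2) from the
  cohomology sequence. Let $\mathcal K$ and $\mathcal T$ be the kernel
  and the cokernel of $\cG'\to\cG$. Omitting the twist by $L^m$, we
  have
  \begin{align*}
    h^d(\cG)&\le h^d(\cG')+h^{d+1}(\mathcal K)+h^d(\mathcal T),\\
    h^d(\cG')&\le h^d(\cG)+h^d(\mathcal K)+h^{d-1}(\mathcal T).
  \end{align*}
  By \eqref{eq:fujita}, the last two terms of the first line are
  $O(m^{\nu-1})$ in case (3). The same holds for both lines in case (4).
\end{proof}

\subsubsection{A criterion in terms of slopes}\label{sec:slopes}

In this section we assume that $d=1$ and $n\ge2$. Thus $L^n=0$ and
$L^{n-1}\cdot H>0$ for ample $H$; both properties persist on
generically finite covers of $X$. For a Weil divisor $G$ put
$\deg G=G\cdot L^{n-1}$, and for a torsion free sheaf $Q$ put
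$\deg Q=\deg c_1(Q)$. Effective divisors have non-negative degree.

\begin{proposition}\label{prop:slopes}
  Let $\cE$ be a coherent sheaf on $X$. Assume that every non-zero
  torsion free quotient $\cR$ of $\cE$ satisfies
  $$
  \deg\cR>\rk\cR\cdot\deg K_X .
  $$
  Then $\hh(\cE)=0$.
\end{proposition}

The proof rests on two claims. The first is a geometric form of the
absolute Siegel lemma of Roy--Thunder \cite{RT96} and Zhang
\cite{Zh95}, and we prove it by Zhang's method of successive sections.
The use of line bundles on covers to study positive vector bundles on a
curve goes back at least to \cite{CF90}.

\subsubsection*{Claim 1}
Let $Q$ be a torsion free sheaf on $X$ with $\deg Q>0$. Then there are
a smooth projective variety $Y$, a generically finite surjective
morphism $\pi:Y\to X$, a line bundle $M$ on $Y$ with
$M\cdot L^{n-1}>0$, and a non-zero map $M\to\pi^*Q/\mathrm{torsion}$.

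\subsubsection*{Proof of claim 1}
Choose a normal projective birational model $X_0\to X$ on which the
pull-back of $Q$ modulo torsion is a vector bundle $Q_0$. By the
projection formula, $c_1(Q_0)\cdot L^{n-1}=\deg Q$. Let $H$ be ample on
$X_0$. Let $p:P\to X_0$ be the bundle of lines in $Q_0$, and let
$\zeta$ be the dual of the tautological subbundle of $p^*Q_0$. For a
subvariety $W\subset P$ of dimension $n+e$, $e\ge0$, put
$$
\eta(W):=\zeta^{e+1}\cdot L^{n-1}\cdot W .
$$
Then $\eta(P)=-\deg Q<0$. Choose $W$ with $\eta(W)<0$ and with $e$ as
small as possible.

The variety $W$ dominates $X_0$. Otherwise $H\cdot L^{n-1}$ would
vanish on $W$, and for $b$ so large that $\zeta+bH$ is ample we would
get $\eta(W)=(\zeta+bH)^{e+1}\cdot L^{n-1}\cdot W\ge0$.

Suppose that $e\ge1$. As $\zeta$ is relatively ample,
$\delta:=\zeta^e\cdot H\cdot L^{n-1}\cdot W$ is positive. We can
therefore choose a rational number $\lambda$ with
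$$
\eta(W)+\lambda\delta<0<\eta(W)+(e+1)\lambda\delta .
$$
Put $B=\zeta+\lambda H$. Since $H^2\cdot L^{n-1}=0$ for dimension
reasons, the right hand side equals $B^{e+1}\cdot L^{n-1}\cdot W$.

Let $b$ be large and sufficiently divisible. Then $\cO_W(bB)$ has no
higher direct images on $X_0$, so that
$$
H^i(W,bB+tL)=H^i\bigl(X_0,p_*\cO_W(bB)\otimes L^t\bigr).
$$
Hence $h^i(W,bB+tL)=O(t^{n-2})$ for $i\ge2$ by \eqref{eq:fujita}, and
$\chi(W,bB+tL)$ has degree at most $n-1$ in $t$ because $L^n=0$. As a
function of $(b,t)$, this Euler characteristic is a polynomial with top
degree part $(bB+tL)^{n+e}\cdot W/(n+e)!$. The coefficient of $t^{n-1}$
is therefore
$$
\frac{B^{e+1}\cdot L^{n-1}\cdot W}{(e+1)!\,(n-1)!}\;b^{e+1}+O(b^e),
$$
which is positive for large $b$. Fix such a $b$. For large $t$ there is
then an effective divisor $\Delta\sim bB+tL$ on $W$. Using $L^n=0$ once
more, we find
$$
\zeta^e\cdot L^{n-1}\cdot\Delta=b\,\bigl(\eta(W)+\lambda\delta\bigr)<0 .
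$$
Some component of $\Delta$ contradicts the minimality of $e$.

So $e=0$. Let $Y\to W$ be a smooth projective alteration \cite{dJ96},
and let $M$ be the pull-back of the tautological subbundle. \qed

\subsubsection*{Claim 2}
For $\pi$ and $M$ as in claim~1 we have
$\hh\bigl(\pi_*(\omega_Y\otimes M)\bigr)=0$.

\subsubsection*{Proof of claim 2}
By the Leray spectral sequence, $H^1$ of a direct image injects into
$H^1$ on $Y$. So it suffices to show $\hh(\omega_Y\otimes M)=0$, where
$\hh$ is now formed on $Y$.

Let $H$ be ample on $Y$ and choose $b>0$ with
$(bM-H-\frac12K_Y)\cdot L^{n-1}>0$. Riemann--Roch and \eqref{eq:fujita}
show that $bM-H+tL$ has a section for large $t$. Thus $M+tL$ is big.
Twisting by $L$ does not change $\hh$, so we may assume that $M$ is
big. By Lemma~\ref{lem:hhat}(3), it is enough to find a generically
surjective map $\cG\to\omega_Y\otimes M$ such that
$H^1(Y,\cG\otimes L^m)=0$ for all $m\ge0$.

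In characteristic zero, write $M$ as the sum of an ample and an
effective $\mathbb Q$-divisor, and let $\mathcal J$ be the multiplier
ideal of the latter. By Nadel's vanishing theorem \cite[9.4.8]{La04} we
can take $\cG=\omega_Y\otimes M\otimes\mathcal J$.

In positive characteristic, choose by Fujita vanishing a line bundle
$A$ with $H^1(Y,\omega_Y\otimes A\otimes L^m)=0$ for all $m\ge0$. For a
large power $q$ of the characteristic there is an injection
$A\to M^q$. Let $\varphi$ be the $q$-th power Frobenius of $Y$. Its
trace map is surjective, so the composition
$$
\cG:=\varphi_*(\omega_Y\otimes A)\longrightarrow
\varphi_*(\omega_Y\otimes M^q)\longrightarrow\omega_Y\otimes M
$$
is generically surjective. Moreover
$H^1(\cG\otimes L^m)=H^1(\omega_Y\otimes A\otimes L^{qm})=0$. \qed

\begin{proof}[Proof of Proposition~\ref{prop:slopes}]
  Let $\cN\subset\cE$ be maximal among the coherent subsheaves with
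  $\hh=0$, and suppose that $\cR=\cE/\cN$ is not zero. By
  Lemma~\ref{lem:hhat}(2), $\cR$ has no non-zero subsheaf with $\hh=0$.
  In particular it is torsion free. By assumption, the sheaf
  $Q=\mathcal Hom(\omega_X,\cR)$ has positive degree. Choose $\pi$ and
  $M$ as in claim~1.

  There is a smooth open set $X^\circ\subset X$, with complement of
  codimension at least two, over which $\cR$ is locally free and $\pi$
  is finite, hence flat. On $X^\circ$ the map $M\to\pi^*Q$ gives a
  non-zero map $Q^\vee\to\pi_*M^{-1}$. We apply
  $\mathcal Hom(-,\omega_X)$ and duality for finite morphisms, and
  obtain on $X^\circ$ a non-zero map
  $$
  \pi_*(\omega_Y\otimes M)\longrightarrow\omega_X\otimes Q=\cR .
  $$
  It extends to a map $\pi_*(\omega_Y\otimes M)\to\cR^{\vee\vee}$ on
  $X$. Its image $\cN'$ has $\hh(\cN')=0$ by claim~2 and
  Lemma~\ref{lem:hhat}(3). By Lemma~\ref{lem:hhat}(4), the non-zero
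  subsheaf $\cN'\cap\cR$ of $\cR$ has $\hh=0$ as well. This is a
  contradiction.
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:vanishing}}
\label{sec:proof_vanishing}

Put $\cG=\cO_X(K_X+D)$. The assumption $n(L)>\nu$ implies $d\ge1$. It
also implies $\nu\ge1$, since otherwise $L\equiv0$ and $n(L)=0$.

We first reduce to the case $d=1$. Suppose that $d\ge2$, and let
$X_1\in|bH|$ be very general, with $b$ large. Then $X_1$ is a normal
variety and $\nu(L|_{X_1})=\nu$. Fujita vanishing for $\cG(X_1)$ gives
\begin{equation}\label{eq:cut}
  h^d(X,\cG\otimes L^m)\le
  h^{d-1}\bigl(X_1,\cG(X_1)|_{X_1}\otimes L^m\bigr).
\end{equation}
By adjunction, the reflexive hull of $\cG(X_1)|_{X_1}$ is
$\cO_{X_1}(K_{X_1}+D|_{X_1})$, and the two sheaves agree in codimension
one. In view of Lemma~\ref{lem:hhat}(4), we may pass to $X_1$ once we
know that $n(L|_{X_1})>\nu$.

Let $f:U\to V$ be a reduction map for $L$. A very general point of
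$X_1$ is very general in $X$. So $f$ contracts the very general fibers
of a reduction map for $L|_{X_1}$, and
$n(L|_{X_1})\ge\dim f(X_1\cap U)$. If $n(L)=n$, this dimension is
$n-1>\nu$. If $n(L)<n$, the ample divisor $X_1$ meets all fibers of
$f$, and the dimension is $n(L)>\nu$.

From now on $d=1$ and $n(L)=n$. We use the degree of
section~\ref{sec:slopes} and put
$$
k_0:=\{g\in k(X)\mid \ord_G(g)\ge0
\text{ for all prime divisors $G$ with }\deg G>0\}.
$$
Principal divisors have degree zero. So a non-zero $g\in k_0$ has order
exactly zero along all these $G$, and $k_0$ is a field. Prime divisors
of positive degree exist, and their valuations are trivial on $k_0$.
Hence $k(X)$ is not algebraic over $k_0$.

\subsubsection*{Claim 3}
There is a line bundle $A$ on $X$ with the following property. For
every $r$ there are $t\ge0$ and sections
$s_1,\dots,s_r\in H^0(X,A\otimes L^t)$ which are linearly independent
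over $k_0$.

\subsubsection*{Proof of claim 3}
The field $k_0$ is the function field of a projective variety $Z_0$.
Let $\Gamma\subset X\times Z_0$ be the closure of the graph of the
rational map $X\dashrightarrow Z_0$, and let $\Phi\subset X_{k_0}$ be
the generic fiber of $\Gamma\to Z_0$. This is an integral projective
$k_0$-scheme of positive dimension with function field $k(X)$.

If $L$ were numerically trivial on $\Phi$, the general fibers of
$\Gamma\to Z_0$ would provide curves of $L$-degree zero through general
points of $X$, contrary to $n(L)=n$. So there is a curve $C\subset\Phi$
with $L\cdot C>0$. Apply Fujita vanishing to the ideal of $C$ in
$X_{k_0}$. We get a power $A$ of $H$ such that
$$
H^0(X,A\otimes L^t)\otimes_kk_0\longrightarrow H^0(C,A\otimes L^t)
$$
is surjective for all $t\ge0$. The dimension of the target tends to
infinity with $t$. Choose $s_1,\dots,s_r$ whose images are linearly
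independent over $k_0$. A relation $\sum g_is_i=0$ with $g_i\in k_0$
would hold at the generic point of $\Phi$, hence on $\Phi$ and on $C$.
So the $s_i$ are independent. \qed

\medskip

For sections as in claim~3, define $\cE$ by the exact sequence
\begin{equation}\label{eq:steiner}
  0\longrightarrow\cG\otimes A^{-1}\otimes L^{-t}
  \xrightarrow{\ (s_1,\dots,s_r)\ }\cG^{\oplus r}
  \longrightarrow\cE\longrightarrow0 .
\end{equation}

\subsubsection*{Claim 4}
The sheaf $\cE$ satisfies the assumption of
Proposition~\ref{prop:slopes}.

\subsubsection*{Proof of claim 4}
Suppose that $\cR$ is a torsion free quotient of rank $\rho>0$ with
$\deg\cR\le\rho\deg K_X$. Let $\phi_1,\dots,\phi_r:\cG\to\cR$ be the
induced maps. They satisfy $\sum s_j\phi_j=0$. After renumbering,
$(\phi_1,\dots,\phi_\rho):\cG^{\oplus\rho}\to\cR$ is generically an
isomorphism. Its determinant vanishes on an effective Weil divisor $G$
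with
$$
\deg G=\deg\cR-\rho\deg K_X-\rho\deg D\le0 .
$$
So all components of $G$ have degree zero. For $j>\rho$ write
$\phi_j=\sum_{i\le\rho}g_{ij}\phi_i$ with $g_{ij}\in k(X)$. By Cramer's
rule the $g_{ij}$ have poles only along $G$, and hence lie in $k_0$.
The coefficient of $\phi_1$ in $\sum s_j\phi_j=0$ gives
$$
s_1+\sum_{j>\rho}g_{1j}s_j=0 ,
$$
which contradicts the choice of the $s_j$. \qed

\medskip

By claim~4 and Proposition~\ref{prop:slopes} we have $\hh(\cE)=0$.
Sequence~\eqref{eq:steiner} now yields
$$
r\,\hh(\cG)\le\hh(\cG\otimes A^{-1}\otimes L^{-t})=\hh(\cG\otimes A^{-1}).
$$
The right hand side is finite and independent of $r$. Therefore
$\hh(\cG)=0$, and Theorem~\ref{thm:vanishing} is proved. \qed

\subsection{Line bundles with $n(L)=\nu(L)$}

\subsubsection{Cohomology and the generic fiber}

Assume that $n(L)=\nu$, and let $f:U\to V$ be a reduction map. After
taking the Stein factorisation and shrinking $V$, we may assume that $V$
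is smooth, that $f$ is flat and that $f_*\cO_U=\cO_V$. Let $F$ be the
generic fiber. It is a normal integral projective scheme of dimension
$d$ over $k(V)$, and dimensions of cohomology groups on $F$ are taken
over this field.

\begin{proposition}\label{prop:fiber}
  There is a number $v>0$ such that for every coherent sheaf $\cG$ on
  $X$ and every $i$,
  $$
  h^i(X,\cG\otimes L^m)=
  v\,m^\nu\,h^i\bigl(F,(\cG\otimes L^m)|_F\bigr)+O(m^{\nu-1}).
  $$
\end{proposition}

We need a variant of \eqref{eq:fujita}. If
$L^{\dim W}\cdot W=0$ for all subvarieties $W\subset\Supp\cG$ of
dimension greater than $e\ge0$, then
\begin{equation}\label{eq:numbound}
  h^i(X,\cG\otimes L^m)=O(m^e)\qquad\text{for all }i.
\end{equation}
Indeed, let $H$ be a general, sufficiently ample divisor. By Fujita
vanishing, $\cG(H)\otimes L^m$ has no higher cohomology. Its Euler
characteristic is a polynomial in $m$ of degree at most $e$, by
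Riemann--Roch \cite[Corollary~18.3.1]{Fu98}. Now use the sequence
$0\to\cG\to\cG(H)\to\cG(H)|_H\to0$ and induction on $\dim\Supp\cG$.

\begin{proof}[Proof of Proposition~\ref{prop:fiber}]
  If $\nu=0$, then $F=X$ and there is nothing to prove. Let $\nu\ge1$.
  We begin by showing that $L$ descends numerically to a model of $V$.
  In characteristic zero this is well known \cite{Ka85, Le15}. We give
  an argument for all characteristics, modelled on the use of the Hodge
  index theorem in \cite{BCE02}.

  Let $Y\subset U$ be the closure of a closed point of $F$. After
  shrinking $V$, it is finite and flat over $V$, of degree $c$ say. Let
  $\overline V$ be a projective closure of $V$. Let $Z$ be the
  normalisation of the closure of $V$ in
  $\overline V\times\Hilb(X)\times\Hilb(X)$, where $V$ is embedded by
  means of the families $U$ and $Y$. The universal families give
  varieties $Y'\subset X'\subset X\times Z$, flat over $Z$. The
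  projection $\mu:X'\to X$ is an isomorphism over $U$. The projection
  $f:X'\to Z$ has geometrically connected fibers, since $Z$ is normal,
  and $f^{-1}(V)=U$. Let $N$ be the norm of $L$ under the finite flat
  map $Y'\to Z$. We assert that
  \begin{equation}\label{eq:descent}
    cL\equiv f^*N\quad\text{on }X'.
  \end{equation}

  All fibers $X'_z$ have pure dimension $d$. If $d\ge1$, flatness gives
  $L\cdot H^{d-1}\cdot X'_z=0$ for all $z$, where $H$ is ample on $X$.
  Every curve in $X'_z$ is a component of a complete intersection of
  multiples of $H$, and $L$ is nef. So $L$ is numerically trivial on
  all fibers.

  Now let $C\subset X'$ be a curve which is not contracted by $f$, and
  let $T$ be its normalisation. For a curve
  $\Gamma\subset X'\times_ZT$ which dominates $T$, put
  $a(\Gamma)=L\cdot\Gamma/\deg(\Gamma/T)$. Consider a resolution of a
  surface in $X'\times_ZT$ which dominates $T$. There $L$ is nef and
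  has degree zero on the fibers, so by the Hodge index theorem it is
  numerically a multiple of the fiber class. Hence $a(\Gamma)$ is the
  same for all $\Gamma$ on such a surface. The generic fiber of
  $X'\times_ZT\to T$ is connected, so any two of its closed points are
  joined by a chain of curves. Thus $a(\Gamma)=a$ is independent of
  $\Gamma$. Applying this to the section given by $C$ and to the
  components of $Y'\times_ZT$, we get $L\cdot C=a$ and
  $f^*N\cdot C=ca$. This proves \eqref{eq:descent}. In particular $N$
  is nef, and $N^\nu>0$ because $L^\nu\cdot H^d>0$.

  The kernel and the cokernel of $\cG\to\mu_*\mu^*\cG$, and the sheaves
  $R^j\mu_*\mu^*\cG$ for $j>0$, are supported on
  $X\setminus U=\mu(f^{-1}(Z\setminus V))$. By \eqref{eq:descent},
  estimate~\eqref{eq:numbound} applies to them with $e=\nu-1$. We may
  therefore compute on $X'$. Write $m=cl+j$ with $0\le j<c$, and put
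  $P=L^c\otimes f^*N^{-1}$. Then
  $$
  R^if_*(\mu^*\cG\otimes L^m)=\cR_{i,m}\otimes N^l,\qquad
  \cR_{i,m}:=R^if_*(\mu^*\cG\otimes L^j\otimes P^l),
  $$
  and $\rk\cR_{i,m}=h^i(F,(\cG\otimes L^m)|_F)$. We show that
  \begin{equation}\label{eq:uniform}
    \begin{aligned}
      h^0(Z,\cR_{i,m}\otimes N^l)&=
      \rk\cR_{i,m}\cdot\frac{N^\nu}{\nu!}\,l^\nu+O(l^{\nu-1}),\\
      h^s(Z,\cR_{i,m}\otimes N^l)&=O(l^{\nu-1})\qquad(s>0),
    \end{aligned}
  \end{equation}
  with constants independent of $m$. The proposition then follows from
  the Leray spectral sequence, with $v=N^\nu/(c^\nu\nu!)$.

  The powers of the numerically trivial line bundle $P$ form a bounded
  family \cite[Theorem~9.6.3]{Kl05}. Consider a family of line bundles
  on $X'$ parametrised by an affine variety $S$, and form the
  corresponding higher direct images on $Z\times S$. Over a dense open
  subset of $S$ they are all flat, and there they commute with
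  restriction to points. By noetherian induction, the $\cR_{i,m}$ occur
  in finitely many flat families over affine varieties. Each of these
  families has a left resolution by finite sums of line bundles pulled
  back from $Z$, and by flatness it stays exact on every fiber.
  Applying \eqref{eq:fujita} to the first $\nu$ terms of the resolution
  gives the second line of \eqref{eq:uniform}. The first line follows,
  because only finitely many polynomials
  $x\mapsto\chi(Z,\cR_{i,m}\otimes N^x)$ occur.
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:main}}

Suppose first that $n(L)=\nu$. The restriction $\omega_X|_F$ is a
dualizing sheaf for $F$, so
$$
h^d\bigl(F,(\omega_X\otimes L^m)|_F\bigr)=h^0(F,L^{-m}).
$$
As $L|_F$ is numerically trivial, both $h^0(F,L^{-m})$ and $h^0(F,L^m)$
equal $1$ if $L^m|_F$ is trivial, and $0$ otherwise. The formula of the
theorem follows from Proposition~\ref{prop:fiber}, applied to
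$\omega_X$ and to $\cO_X$.

Suppose now that $n(L)>\nu$. By Theorem~\ref{thm:vanishing} with $D=0$,
the left hand side is $o(m^\nu)$. Since $h^0(X,L^m)=O(m^{\kappa(L)})$,
it remains to see that $\kappa(L)<\nu$. Otherwise some system $|L^a|$
has an image of dimension at least $\nu$. On the normalised graph write
$aL=B+E$, where $B$ is the free part and $E\ge0$, and let $H$ be ample
there. As $L$ and $B$ are nef,
$$
0=(aL)^{\nu+1}\cdot H^{d-1}\ge aL\cdot B^\nu\cdot H^{d-1}
\ge B^{\nu+1}\cdot H^{d-1}\ge0 .
$$
So the image has dimension $\nu$, and $L$ is numerically trivial on the
general fibers, which have dimension $d$. This gives $n(L)\le\nu$, a
contradiction.

The last assertion of the theorem holds because $\kappa(L)=\nu$ if and
only if $h^0(X,L^m)$ is not $o(m^\nu)$. \qed

\subsection{The other degrees}

For smooth $X$, estimate \eqref{eq:fujita} and Serre duality give
$h^i(X,L^{-m})=O(m^i)$. We can now say exactly when this order of
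growth is attained.

\begin{corollary}
  Let $X$ be smooth, $L$ nef and $0\le i\le n$. Then
  $$
  \limsup_{m\to\infty}\ m^{-i}\,h^i(X,L^{-m})>0
  \quad\Longleftrightarrow\quad \kappa(L)=\nu(L)=i .
  $$
\end{corollary}

\begin{proof}
  For $i=\nu$ this is Theorem~\ref{thm:main}. For $i>\nu$ it follows
  from \eqref{eq:numbound} with $e=\nu$. Let $i<\nu$. Cutting with
  hypersurfaces as in \eqref{eq:cut}, we may assume that $n=i+1$. Then
  $L$ is big. By Kodaira's lemma and Fujita vanishing there is an
  effective divisor $E$ with $H^1(\omega_X(-E)\otimes L^m)=0$ for all
  large $m$. So $h^1(X,\omega_X\otimes L^m)$ is at most
  $h^1(E,\omega_X\otimes L^m)=O(m^{i-1})$.
\end{proof}

The case $i=n$ is the usual description of nef and big line bundles.
Our proof depends on the right exactness expressed in
Lemma~\ref{lem:hhat}(3), which holds only in the top degree $d$. It
gives no answer to the following question when $i>\nu$.

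\begin{question}\label{q:higher}
  Let $L$ be nef on a complex projective manifold $X$. Is
  $h^i(X,L^{-m})=o(m^\nu)$ for all $i<n(L)$?
\end{question}

For the tautological bundle on $\mathbb P(\cO\oplus P)$, with $P$
topologically trivial, this is a statement about generic vanishing in
the sense of \cite{GL87}.

\subsection{Numerical consequences}

When $d$ is small, Theorems~\ref{thm:main} and \ref{thm:vanishing} can
be combined with Riemann--Roch.

\subsubsection{The case where $\nu(L)=\dim X-1$}

Let $X$ be smooth. By \eqref{eq:fujita}, only $h^0$ and $h^1$
contribute to the term of order $m^{n-1}$ in $\chi(X,K_X+mL)$.
Theorem~\ref{thm:main} therefore gives
$$
h^0(X,K_X+mL)-h^0(X,mL)=
\frac{K_X\cdot L^{n-1}}{2\,(n-1)!}\,m^{n-1}+o(m^{n-1}).
$$
If $L$ defines a fibration in curves, this is the formula
$g-1=\frac12\deg K$ on the generic fiber. It remains true when no
fibration exists.

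\subsubsection{The case where $\nu(L)=\dim X-2$}

\begin{corollary}\label{cor:codim2}
  Let $L$ be a nef line bundle with $\nu(L)=n-2$ on a normal projective
  variety $X$ of dimension $n$. Assume that
  \begin{enumerate}
  \item $K_X\cdot L^{n-2}\cdot H\le0$ for some ample $H$, and
  \item the coefficient of $m^{n-2}$ in $\chi(X,L^m)$ is positive.
  \end{enumerate}
  Then $L$ is abundant.
\end{corollary}

\begin{proof}
  By (2) and \eqref{eq:fujita} there is an $\varepsilon>0$ with
  $$
  h^0(X,L^m)+h^2(X,L^m)\ge\varepsilon\,m^{n-2}
  $$
  for all large $m$. If $n(L)>\nu$, both terms are $o(m^{n-2})$: the
  first by the proof of Theorem~\ref{thm:main}, the second by
  Theorem~\ref{thm:vanishing} with $D=-K_X$. Hence $n(L)=\nu$.

  Proposition~\ref{prop:fiber} and duality on $F$ now show that for
  every large $m$, one of the sheaves $L^m|_F$ and
  $\omega_F\otimes L^{-m}|_F$ has a non-zero section. By (1) and
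  \eqref{eq:descent}, both have non-positive $H$-degree on the normal
  surface $F$. So $L^m|_F$ is isomorphic to $\cO_F$ or to $\omega_F$.
  Taking two consecutive values of $m$, we see that $L|_F$ is torsion.
  Proposition~\ref{prop:fiber} with $\cG=\cO_X$ and $i=0$ gives
  $\kappa(L)=\nu$.
\end{proof}

Condition (1) holds for every $L$ if $-K_X$ is pseudo-effective. It
also holds if $L$ is a positive multiple of $K_X+\Delta$ for an
effective $\mathbb Q$-divisor $\Delta$, whatever the singularities of
the pair. For smooth $X$, condition (2) reads
$(c_1^2+c_2)\cdot L^{n-2}>0$. In particular we obtain:

\begin{corollary}\label{cor:canonical}
  Let $X$ be a smooth projective variety of dimension $n$, in any
  characteristic, and let $L=K_X$ or $L=-K_X$. If $L$ is nef,
  $\nu(L)=n-2$ and $c_2(X)\cdot L^{n-2}>0$, then $\kappa(L)=n-2$. \qed
\end{corollary}

In characteristic zero $L$ is then semiample by Kawamata's theorem
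\cite{Ka85}, and the case $L=K_X$ is covered by \cite{Op26a}. In
positive characteristic we do not claim semiampleness. For log
canonical threefolds in positive characteristic, a criterion of this
kind which does give semiampleness is \cite[Theorem~1.3]{Du26}, and
abundance in characteristic $p>42$ is proved in \cite{BWX26}. For the
corresponding problem on complex Calabi--Yau threefolds see
\cite{LOP16}.

\section{Counterexamples}

We show that four natural strengthenings of our results are false.

\emph{Nefness cannot be weakened to pseudo-effectivity.} Let $S$ be the
blow-up of $\mathbb P^2$ at a point, with exceptional curve $E$. On
$\mathbb P^1\times S$ consider $L=\cO(1)\boxtimes\cO_S(E)$. This bundle
is effective, and its Kodaira dimension and its numerical dimension in
Nakayama's sense both equal one. We have $h^0(L^m)=m+1$, while
$h^1(L^{-m})=0$ for all $m>0$ by the K\"unneth formula.

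\emph{The degree condition on $D$ in Theorem~\ref{thm:vanishing} cannot
  be relaxed.} Let $P$ be a line bundle of degree zero and infinite
order on an elliptic curve, and let $L$ be the tautological bundle on
$X=\mathbb P(\cO\oplus P)$. Then $\nu(L)=1$, $n(L)=2$ and
$K_X\cdot L=0$. For any divisor $D$, Riemann--Roch gives
$$
h^1(X,K_X+D+mL)\ge-m\,D\cdot L-O(1).
$$
So the conclusion of the theorem fails for every $D$ with $D\cdot L<0$.

\emph{Vanishing does not extend to degree $n(L)$.} In Mumford's example
\cite{Ha70}, $L$ is the tautological bundle on a ruled surface over a
complex curve of genus $g\ge2$, with $\nu(L)=1$, $n(L)=2$ and
$K_X\cdot L=2g-2$. Riemann--Roch gives
$h^2(X,L^{-m})\ge(m-1)(g-1)$.

\emph{In positive characteristic the error term in
  Theorem~\ref{thm:main} cannot be replaced by $O(m^{\nu-1})$.} Totaro
\cite{To09} constructed a smooth rational surface $S$ and a smooth
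curve $C\subset S$ with $C^2=0$ and $h^0(S,mC)=1$ for all $m>0$. By
\cite[Theorem~1.2]{Du26},
$$
\limsup_{m\to\infty}\frac{h^1(S,-mC)}{\log_pm}=\frac12 ,
$$
where $p$ is the characteristic. For $\nu\ge1$ let
$L=\cO_S(C)\boxtimes\cO(1)$ on $S\times\mathbb P^{\nu-1}$. This is a
nef line bundle of numerical dimension $\nu$, and
$$
h^0(L^m)=\binom{m+\nu-1}{\nu-1},\qquad
h^\nu(L^{-m})=\binom{m-1}{\nu-1}\,h^1(S,-mC).
$$
Along a subsequence the difference has order $m^{\nu-1}\log m$. We do
not know whether the error term is $O(m^{\nu-1})$ in characteristic
zero.

\begin{thebibliography}{BWX26}

\bibitem[BCE02]{BCE02} Th.~Bauer, F.~Campana, Th.~Eckl, S.~Kebekus,
  Th.~Peternell, S.~Rams, T.~Szemberg, L.~Wotzlaw. A reduction map for
  nef line bundles. In {\em Complex geometry (G\"ottingen, 2000)},
  27--36, Springer, 2002.

\bibitem[BWX26]{BWX26} F.~Bernasconi, J.~Witaszek, Z.~Xu. Abundance for
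  threefolds in characteristic $p>42$. Preprint arXiv:2610.10439, 2026.

\bibitem[CF90]{CF90} F.~Campana, H.~Flenner. A characterization of
  ample vector bundles on a curve. {\em Math. Ann.}, 287:571--575,
  1990.

\bibitem[CTX15]{CTX15} P.~Cascini, H.~Tanaka, C.~Xu. On base point
  freeness in positive characteristic. {\em Ann. Sci. \'Ec. Norm.
    Sup\'er.}, 48:1239--1272, 2015.

\bibitem[dJ96]{dJ96} A.J.~de~Jong. Smoothness, semi-stability and
  alterations. {\em Publ. Math. IH\'ES}, 83:51--93, 1996.

\bibitem[Du26]{Du26} X.~Du. Negative powers of nef line bundles and
  threefold abundance. Preprint arXiv:2612.03310, 2026.

\bibitem[Fj83]{Fj83} T.~Fujita. Vanishing theorems for semipositive
  line bundles. In {\em Algebraic geometry (Tokyo/Kyoto, 1982)}, volume
  1016 of {\em Lecture Notes in Mathematics}, 519--528, Springer, 1983.

\bibitem[Fu98]{Fu98} W.~Fulton. {\em Intersection theory}, second
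  edition, Springer, 1998.

\bibitem[GL87]{GL87} M.~Green, R.~Lazarsfeld. Deformation theory,
  generic vanishing theorems, and some conjectures of Enriques,
  Catanese and Beauville. {\em Invent. Math.}, 90:389--407, 1987.

\bibitem[Ha70]{Ha70} R.~Hartshorne. {\em Ample subvarieties of
    algebraic varieties}, volume 156 of {\em Lecture Notes in
    Mathematics}, Springer, 1970.

\bibitem[Ka85]{Ka85} Y.~Kawamata. Pluricanonical systems on minimal
  algebraic varieties. {\em Invent. Math.}, 79:567--588, 1985.

\bibitem[Kl05]{Kl05} S.~Kleiman. The Picard scheme. In {\em Fundamental
    algebraic geometry}, volume 123 of {\em Math. Surveys Monogr.},
  235--321, Amer. Math. Soc., 2005.

\bibitem[La04]{La04} R.~Lazarsfeld. {\em Positivity in algebraic
    geometry I, II}, Springer, 2004.

\bibitem[LOP16]{LOP16} V.~Lazi\'c, K.~Oguiso, Th.~Peternell. Nef line
  bundles on Calabi--Yau threefolds,~I. arXiv:1601.01273, 2016.

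\bibitem[Le15]{Le15} B.~Lehmann. Numerical triviality and
  pseudo-effective divisors. {\em J. Pure Appl. Algebra},
  219:5637--5649, 2015.

\bibitem[Op26a]{Op26a} OpenAI. Log abundance in characteristic zero.
  Preprint, September 2026.

\bibitem[Op26b]{Op26b} OpenAI. Numerical semiampleness of nef adjoint
  divisors. Preprint, October 2026.

\bibitem[RT96]{RT96} D.~Roy, J.L.~Thunder. An absolute Siegel's lemma.
  {\em J. Reine Angew. Math.}, 476:1--26, 1996.

\bibitem[To09]{To09} B.~Totaro. Moving codimension-one subvarieties
  over finite fields. {\em Amer. J. Math.}, 131:1815--1833, 2009.

\bibitem[Zh95]{Zh95} S.~Zhang. Positive line bundles on arithmetic
  varieties. {\em J. Amer. Math. Soc.}, 8:187--221, 1995.

\end{thebibliography}
\end{document}
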